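\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section} \numberwithin{thm}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\osV}{\overline{\mathcal V}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Geometric functionals and the threshold of fractal percolation]{Closed formulas for geometric functionals of fractal percolation, and functionals that detect its threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klatt and Winter proved that the rescaled expected intrinsic volumes of the construction steps of fractal percolation converge. They expressed the limits as infinite series and summed these in dimensions one and two. We give closed formulas in every dimension, and we prove their conjecture on the closed complements. We then remove the assumption of additivity: the limit exists for every nonnegative functional of the connected components, in particular for the Betti numbers. Unlike the intrinsic volumes, these functionals detect the percolation threshold $p_c$. The limit belonging to the sum of the $s$-th powers of the volumes of the components is analytic below $p_c$ and, for all $s$ outside a set of dimension zero, singular at $p_c$.
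\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $d\ge1$ and $M\ge2$ and a probability $p\in(0,1]$, and put $r:=1/M$. Start from $F_0:=J:=[0,1]^d$. To pass from $F_{n-1}$ to $F_n$, cut each of the cubes of side $r^{n-1}$ that make up $F_{n-1}$ into $M^d$ closed cubes of side $r^n$. For each of these an independent coin with success probability $p$ decides whether it is retained. The set $F:=\bigcap_nF_n$ is Mandelbrot's \emph{fractal percolation}. The numbers of cubes in the sets $F_n$ form a Galton--Watson process with mean
\[
\mu:=M^dp=r^{-D},\qquad D:=\frac{\log(M^dp)}{\log M}.
\]
Divided by $\mu^n$, they converge almost surely to a random variable $W$. If $\mu>1$, then $\E W=1$, and $D$ is the dimension of $F$ when $F\ne\emptyset$. For $d\ge2$ there is a threshold $p_c=p_c(M,d)$ at which $F$ abruptly ceases to be totally disconnected \cite{CCD,BC}.

In search of geometric quantities that reflect this transition, Klatt and Winter \cite{KW1} studied the intrinsic volumes $V_0,\dots,V_d$ of the sets $F_n$. Their main theorem states that
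\[
\osV_k(F):=\lim_{n\to\infty}r^{n(D-k)}\,\E V_k(F_n)
\]
exists, and represents it by infinite series whose terms are expected intrinsic volumes of intersections of parts of $F_n$. They evaluated the series for $d\le2$ by a case analysis. In \cite{KW2} they added almost sure convergence to $W\,\osV_k(F)$ and treated $k=d-1$ explicitly for all $d$. All of these results rest on the additivity of $V_k$.

We improve the main theorem of \cite{KW1} in two directions. The first is a finite formula for all $d$, $k$ and $n$. A \emph{chain} is a sequence $\gamma=((m_0,s_0),\dots,(m_\ell,s_\ell))$ of pairs of integers, $\ell\ge0$, with
\[
0\le m_0<m_1<\dots<m_\ell,\qquad 1=s_0<s_1\le\dots\le s_\ell,\qquad s_i\le2^{m_i}.
\]
To it we attach the numbers $\lambda_0:=1$ and $\lambda_i:=p^{s_i-1}M^{-m_i}$, $1\le i\le\ell$, which are strictly decreasing in $i$, and the integer
\[
w(\gamma):=2^{m_0}\prod_{i=1}^\ell c(m_{i-1},s_{i-1};m_i,s_i),
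\]
where
\[
c(j,t;m,s):=\binom mj(M-1)^{m-j}\sum_{i=0}^t(-1)^{s+i}\binom ti\binom{i\,2^{m-j}}{s}.
\]

\begin{thm}\label{thm:closed}
Let $p\in(0,1]$, $k\in\{0,\dots,d\}$ and $e:=d-k$. Then
\begin{equation}\label{eq:closed}
\osV_k(F)=\binom dk\sum_{\gamma}(-1)^{e-m_\ell}\binom e{m_\ell}w(\gamma)\prod_{i=1}^\ell\frac{p^{s_i-1}}{M^{m_i}-p^{s_i-1}},
\end{equation}
where the sum extends over the finitely many chains with $m_\ell\le e$. For each $n\in\N_0$, the same formula gives $r^{n(D-k)}\E V_k(F_n)$ if the product is replaced by
\begin{equation}\label{eq:finite}
\lambda_1\cdots\lambda_\ell\sum_{i=0}^\ell\frac{\lambda_i^n}{\prod_{j\ne i}(\lambda_i-\lambda_j)}.
\end{equation}
In particular, $r^{n(D-k)}\E V_k(F_n)=\osV_k(F)+O((p/M)^n)$.
\end{thm}

Thus $\osV_k(F)$ is $\binom dk$ times the limiting Euler characteristic in dimension $d-k$, and it is a rational function of $p$ without poles in $[0,1]$. The case $d=3$ is written out in Remark~\ref{rem:d3}.

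For the closed complements $C_n:=\overline{J\setminus F_n}$, the limit $\osV_k^c(F)$ of $r^{n(D-k)}\E V_k(C_n)$ is shown in \cite{KW1} to exist when $k<d$ and $p>r^{d-k}$. It is conjectured there, on the evidence of the case $d=1$, that convergence also holds at $p=r^{d-k}$ and fails below this value \cite[Remark~6.2]{KW1}. We prove this and compute the limits. Put
\[
\eta_e:=\sum_{0=m_0<\dots<m_\ell\le e}(-1)^{e-m_\ell+1}\binom e{m_\ell}\prod_{i=1}^\ell\binom{m_i}{m_{i-1}}\frac{(M-1)^{m_i-m_{i-1}}\,p^{2^{m_i}-1}}{M^{m_i}-p^{2^{m_i}-1}},
\]
where the sum runs over all $\ell\ge0$.

\begin{thm}\label{thm:compl}
Let $p\in(0,1]$, $k\in\{0,\dots,d\}$ and $e:=d-k$. Then
\[
r^{n(D-k)}\E V_k(C_n)=\binom dk\big((M^ep)^{-n}+\eta_e\big)+O(M^{-n}).
\]
Hence $\osV_k^c(F)$ equals $\binom dk\eta_e$ for $p>r^e$, equals $\binom dk(1+\eta_e)$ for $p=r^e$, and is $+\infty$ for $p<r^e$.
\end{thm}

The second direction is to dispense with additivity. A \emph{shape} is a translation class of nonempty, finite, connected unions of closed unit lattice cubes. Let $\sA$ be the set of shapes. For $A\in\sA$, let $|A|$ be the number of its cubes and $\diam A$ the longest side of its bounding box. Let $N_n(A)$ be the number of connected components of $M^nF_n$ of shape $A$. For $f:\sA\to\C$ define
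\[
\Phi_f(F_n):=\sum_{A\in\sA}f(A)N_n(A).
\]
For $f=V_k$ we get $r^{nD}\Phi_f(F_n)=r^{n(D-k)}V_k(F_n)$. For $f=\beta_k$, the $k$-th Betti number over a fixed field, we get $\Phi_f(F_n)=\beta_k(F_n)$.

\begin{thm}\label{thm:general}
Let $p\in(0,1)$. There are numbers $\nu_p(A)>0$, $A\in\sA$, with $\sum_A|A|\,\nu_p(A)=1$ such that the following holds.
\begin{enumerate}
\item If $f\ge0$, or if $\sum_A|f(A)|\,\nu_p(A)<\infty$, then
\[
\lim_{n\to\infty}r^{nD}\,\E\Phi_f(F_n)=\oP_f(p):=\sum_{A\in\sA}f(A)\,\nu_p(A).
\]
In the first case the value $+\infty$ is allowed.
\item If $p>M^{-d}$ and $\sum_A|f(A)|\,\nu_p(A)<\infty$, then $r^{nD}\Phi_f(F_n)\to W\,\oP_f(p)$ in $L^1$. If $f(A)=O(|A|)$, the convergence also holds almost surely.
\end{enumerate}
\end{thm}

By (1), the integrability condition cannot be weakened for $f\ge0$. Intrinsic volumes and Betti numbers are $O(|A|)$. So, for $p<1$, the theorem contains the convergence of $V_k$ proved in \cite{KW1,KW2}, and it also gives the following.

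\begin{cor}\label{cor:betti}
Let $p\in(0,1)$ and $0\le k<d$. There is $\overline\beta_k\in(0,\infty)$ such that $r^{nD}\E\beta_k(F_n)=\overline\beta_k+O((p/M)^n)$. If $p>M^{-d}$, then $r^{nD}\beta_k(F_n)\to W\overline\beta_k$ almost surely. Moreover, $\sum_k(-1)^k\overline\beta_k=\osV_0(F)$.
\end{cor}

\section{Relation with percolation thresholds}\label{sec:perc}

In this section $d\ge2$. We use the following known facts about $p_c\in(M^{-d},1)$; see also the survey \cite[Section~2]{KT}.
\begin{itemize}
\item[(T1)] For $p<p_c$, the set $F$ is almost surely totally disconnected.
\item[(T2)] For $p\ge p_c$, with positive probability $F$ has a component with more than one point \cite{CCD,BC}.
\item[(T3)] For $d=2$ and $p\ge p_c$, with positive probability $F$ contains an arc joining the left and right sides of $J$ \cite{CCD,Mee}.
\end{itemize}

The question behind \cite{KW1} is whether geometric limit functionals carry a trace of $p_c$. For $d=2$, the zeros and minima examined there turned out not to locate it. Theorem~\ref{thm:closed} shows that in no dimension do the $\osV_k(F)$ have a singularity at $p_c$. For the functionals of Theorem~\ref{thm:general} the answer is different. First, $p_c$ determines which of them are finite. We regard $\nu_p$ as a measure on $\sA$. The constants $c,C>0$ below may depend on $d$, $M$ and $p$.

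\begin{thm}\label{thm:tails}
Let $p\in(0,1)$ and $t\ge1$.
\begin{enumerate}
\item If $p<p_c$, then $\nu_p(|A|\ge t)\le Ce^{-ct}$.
\item If $p\ge p_c$, then $\nu_p(\diam A\ge t)\ge c\,t^{-D}$.
\item If $p\ge p_c$ and $d=2$, then $\nu_p(\diam A\ge t)\le C\,t^{-D}$.
\end{enumerate}
\end{thm}

So $\oP_f(p)$ is finite for all $f\ge0$ of polynomial growth in $|A|$ if and only if $p<p_c$. In the plane the admissible growth is determined exactly: the limit for $f=\diam^s$ is finite if and only if $p<p_c$ or $s<D$.

Second, $p_c$ is visible in functionals that stay finite for all $p$. Call $g:\sA\to[1,\infty)$ a \emph{size} if $\diam A\le g(A)=O(|A|)$. The volume $V_d$, the intrinsic volume $V_{d-1}$ and the diameter are sizes.

\begin{thm}\label{thm:sing}
\begin{enumerate}
\item If $f$ grows at most polynomially in $|A|$, then $\oP_f$ is real analytic on $(0,p_c)$. If $f(A)=O(|A|)$, then $\oP_f$ is continuous on $(0,1)$.
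\item Let $g$ be a size and put $S_s:=\oP_{g^s}$ for $s\in\C$. There is a polar set $E\subset\C$ such that, for every $s\notin E$, the restriction of $S_s$ to $(0,p_c)$ has no holomorphic continuation to a neighbourhood of $p_c$.
\end{enumerate}
\end{thm}

Polar sets have Hausdorff dimension zero. Hence, for almost every real $s<1$, the function $S_s$ is finite and continuous on $(0,1)$, and \emph{its smallest singularity is exactly $p_c$}. The exceptional set cannot be dropped. For $g=V_d$ and $g=V_{d-1}$ it contains $s=1$, because this exponent gives back the additive functionals.

\emph{Percolation probabilities.} Let $\theta_n$ be the probability that $F_n$ connects two given opposite faces of $J$. It is asked in \cite{KW1} whether $\theta_n$ converges as fast as the intrinsic volumes do. Below $p_c$ it converges much faster: $-\log\theta_n$ is of exact order $M^n$, see Remark~\ref{rem:theta}.

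\section{Outlook and outline}

Three questions remain open. We cannot decide whether a given exponent $s<1$ lies in $E$. In particular, we do not prove that $\overline\beta_0=S_0$ is singular at $p_c$. This is the analogue of the problem of Sykes and Essam \cite{SE} on the number of clusters per site in lattice percolation. We also do not know whether Theorem~\ref{thm:tails}(3) holds for $d\ge3$, or how fast $\theta_n$ converges for $p\ge p_c$.

\subsection*{Outline} Section~\ref{sec:typical} sets up the notation and constructs $\nu_p$. Sections~\ref{sec:Fn} and~\ref{sec:Cn} prove Theorems~\ref{thm:closed} and~\ref{thm:compl}. The remaining results are derived in Section~\ref{sec:comp}, using two percolation estimates whose proofs are deferred to Section~\ref{sec:estimates}.

\section{Fractal percolation seen from a typical cube}\label{sec:typical}

We identify $x\in\Z^d$ with the cube $x+J$ and write $X_n\subset\{0,\dots,M^n-1\}^d$ for the set of cubes of $M^nF_n$. Two sites are \emph{adjacent} if their $\ell^\infty$-distance is $1$, that is, if their cubes meet. Paths and components refer to this adjacency unless stated otherwise. For $A\subset\Z^d$, let $\overline A$ consist of $A$ and all sites adjacent to it.

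Let $p\in(0,1)$. The following construction is a geometric version of the size-biased Galton--Watson tree \cite{LPP}. Take independent uniform digits $\xi_0,\xi_1,\ldots\in\{0,\dots,M-1\}^d$ and put
\[
U_h:=\sum_{i<h}M^i\xi_i,\qquad Q_h:=\{0,\dots,M^h-1\}^d-U_h,\qquad h\in\N_0.
\]
The sets $Q_h+M^hz$, $z\in\Z^d$, are the \emph{blocks of height $h$}. They form nested partitions of $\Z^d$, and $0\in Q_h$. Retain all the blocks $Q_h$, and retain every other block independently with probability $p$. Let $X^*$ be the set of sites all of whose blocks are retained. Denote by $K$ the component of $0$ in $X^*$, and by $K_n$ the component of $0$ in $X^*\cap Q_n$. Define
\[
\nu_p(A):=\frac{\P(K\text{ has shape }A)}{|A|},\qquad\nu_{p,n}(A):=\mu^{-n}\,\E N_n(A).
\]
The weight $1/|A|$ is familiar from the number of clusters per site in lattice percolation \cite[Chapter~4]{Gri}.

\begin{lem}\label{lem:palm}
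Let $\kappa=\kappa(p):=(1-p)^{3^d-1}$. The set $K$ is almost surely finite. For all $n\in\N_0$ and $A\in\sA$,
\begin{gather}
|A|\,\nu_{p,n}(A)=\P(K_n\text{ has shape }A),\label{eq:palm}\\
\kappa\,\nu_{p,n}(A)\le\nu_p(A),\label{eq:dom}\\
\sum_{A\in\sA}|A|\,|\nu_{p,n}(A)-\nu_p(A)|\le2(1-\kappa)^n.\label{eq:tv}
\end{gather}
Moreover, $H:=\min\{h:\overline K\subset Q_h\}$ satisfies
\begin{equation}\label{eq:H}
\P(H>h)\le\P(|K|>h)+2dhM^{-h}.
\end{equation}
\end{lem}

\begin{proof}
The vector $U_n$ is uniform on $\{0,\dots,M^n-1\}^d$. Given $U_n=x$, the set $(X^*\cap Q_n)+x$ is distributed as $X_n$ conditioned on $x\in X_n$. Now $|A|N_n(A)$ counts the sites of $X_n$ whose component has shape $A$, and $\P(x\in X_n)=p^n$ for each $x$. This gives \eqref{eq:palm}.

Let $G_h$ be the event that the $3^d-1$ blocks of height $h$ adjacent to $Q_h$ are all discarded. Given the digits, these events are independent, each has probability $\kappa$, and $G_n$ is independent of $K_n$. On $G_h$ we have $K\subset Q_h$, so $K_n=K$ for all $n\ge h$. Hence $K$ is finite and $\P(K_n\ne K)\le(1-\kappa)^n$, which gives \eqref{eq:tv}. Intersecting the event in \eqref{eq:palm} with $G_n$ gives \eqref{eq:dom}.

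Finally, if $|K|\le h$, then $\overline K\subset[-h,h]^d$. The sites of this cube lie in $Q_h$ except with probability at most $2dhM^{-h}$.
\end{proof}

\section{Intrinsic volumes of the sets $F_n$}\label{sec:Fn}

As is customary for lattice models (see e.g.\ \cite{NMW}), we count faces. If $Y$ is a finite union of closed faces of the unit grid, then
\begin{equation}\label{eq:faces}
V_k(Y)=\sum_{\Delta\subset Y}(-1)^{\dim\Delta-k}\binom{\dim\Delta}{k},
\end{equation}
where $\Delta$ runs through the closed faces of all dimensions. Indeed, both sides are additive, and for a cube of dimension $i$ the right side is $\sum_j\binom ij2^{i-j}(-1)^{j-k}\binom jk=\binom ik$.

The expected numbers of faces do not satisfy a closed recursion. They do once we record how many surviving cubes contain each face. For $I\subset\{1,\dots,d\}$ and $y\in\Z^d$, the face $\prod_{i\in I}\{y_i\}\times\prod_{i\notin I}[y_i,y_i+1]$ lies in the cubes $y-\{0,1\}^I$. Let $Z_n(I,y)$ be the number of these cubes that belong to $X_n$. With $m:=|I|$, define the polynomial
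\[
P_{m,n}(x):=\mu^{-n}\sum_{y\in\Z^d}\E\big[1-(1-x)^{Z_n(I,y)}\big].
\]
By symmetry it depends on $I$ only through $m$. Its degree is at most $2^m$ and its constant term is $0$. Each cube has $2^m$ faces of the given orientation, so the coefficient of $x$ is $2^m$. The expected number of faces of $M^nF_n$ of codimension $m$ is $\binom dm\mu^nP_{m,n}(1)$.

\begin{lem}\label{lem:rec}
We have $P_{m,0}(x)=2^mx$ and, for $n\ge1$,
\begin{equation}\label{eq:rec}
P_{m,n}(x)=\frac1{pM^m}\sum_{j=0}^m\binom mj(M-1)^{m-j}\,P_{j,n-1}\big(1-(1-px)^{2^{m-j}}\big).
\end{equation}
In particular, $P_{m,n}$ does not depend on $d\ge m$.
\end{lem}

\begin{proof}
The first assertion holds because $X_0=\{0\}$. Write $y=My'+\xi$ with $\xi\in\{0,\dots,M-1\}^d$, and put $I':=\{i\in I:\xi_i=0\}$ and $j:=|I'|$. The parents of the cubes $y-\{0,1\}^I$ are the cubes $y'-\{0,1\}^{I'}$, and each of the latter is the parent of exactly $2^{m-j}$ of the former. So, given $X_{n-1}$, the variable $Z_n(I,y)$ is binomial with parameters $2^{m-j}Z_{n-1}(I',y')$ and $p$, and
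\[
\E\big[(1-x)^{Z_n(I,y)}\mid X_{n-1}\big]=(1-px)^{2^{m-j}Z_{n-1}(I',y')}.
\]
A given set $I'$ arises from $M^{d-m}(M-1)^{m-j}$ values of $\xi$. Summing over $y'$ and $I'$ and dividing by $\mu^n$ gives \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By homogeneity, $r^{n(D-k)}\E V_k(F_n)=\mu^{-n}\E V_k(M^nF_n)$. Using \eqref{eq:faces} and $\binom dm\binom{d-m}k=\binom dk\binom em$, we obtain
\begin{equation}\label{eq:VkP}
r^{n(D-k)}\E V_k(F_n)=\binom dk\sum_{m=0}^e(-1)^{e-m}\binom emP_{m,n}(1).
\end{equation}
Let $\phi_{m,s}(n)$ be the coefficient of $x^s$ in $P_{m,n}$, and let $\widehat\phi_{m,s}(z):=\sum_{n\ge0}\phi_{m,s}(n)z^n$. Then $\widehat\phi_{m,1}(z)=2^m/(1-z)$. By the binomial theorem, $c(j,t;m,s)$ is the coefficient of $x^s$ in
\[
\binom mj(M-1)^{m-j}\big(1-(1-x)^{2^{m-j}}\big)^t,
\]
so it vanishes for $s<t$. For $s\ge2$ we have $\phi_{m,s}(0)=0$. With $\lambda:=p^{s-1}M^{-m}$, comparing coefficients in \eqref{eq:rec} gives
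\[
\phi_{m,s}(n)=\lambda\Big(\phi_{m,s}(n-1)+\sum_{j<m}\sum_{t\le s}c(j,t;m,s)\,\phi_{j,t}(n-1)\Big).
\]
Equivalently,
\[
\widehat\phi_{m,s}(z)=\frac{\lambda z}{1-\lambda z}\sum_{j<m}\sum_{t\le s}c(j,t;m,s)\,\widehat\phi_{j,t}(z).
\]
We substitute this identity into itself until the second index equals $1$. The result is
\[
\widehat\phi_{m,s}(z)=\sum_{\gamma:\,(m_\ell,s_\ell)=(m,s)}w(\gamma)\,\frac{\lambda_1\cdots\lambda_\ell\,z^\ell}{\prod_{i=0}^\ell(1-\lambda_iz)}.
\]
The $\lambda_i$ are distinct. By partial fractions, the coefficient of $z^n$ in the last quotient is \eqref{eq:finite}. Summing over $s$ and inserting into \eqref{eq:VkP} proves the formula for finite $n$. The term $i=0$ of \eqref{eq:finite} is the product in \eqref{eq:closed}. The other terms are $O((p/M)^n)$, because $m_1\ge1$ and $s_1\ge2$.
\end{proof}

\begin{rem}[The case $d=3$]\label{rem:d3}
For computations it is quickest to pass to the limit in \eqref{eq:rec} and solve for $P_m:=\lim_nP_{m,n}$. With $b:=M-1$, one finds $P_0=x$, $P_1=2x-a_1x^2$ and $P_2=4x-a_2x^2+a_3x^3-a_4x^4$, where
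\[
a_1=\frac{pb}{M-p},\quad a_2=\frac{2pb(3M-1+4a_1)}{M^2-p},\quad a_3=4a_1^2,\quad a_4=\frac{p^3b(b+2a_1)}{M^2-p^3}.
\]
The limiting Euler characteristics in dimensions one and two are $\chi_1=1-a_1$ and $\chi_2=1+2a_1-a_2+a_3-a_4$, in agreement with \cite{KW1}. For $d=3$ we get $\osV_3(F)=1$, $\osV_2(F)=3\chi_1$, $\osV_1(F)=3\chi_2$ and
\[
\osV_0(F)=1-3a_1+3(a_2-a_3+a_4)+\sum_{s=2}^8\frac{(-p)^{s-1}}{M^3-p^{s-1}}\Big(\binom8sb^3+3b^2u_s+3bv_s\Big),
\]
where
\begin{align*}
(u_2,\dots,u_8)&=(12+16a_1,\ 8+48a_1,\ 2+68a_1,\ 56a_1,\ 28a_1,\ 8a_1,\ a_1),\\
(v_2,\dots,v_8)&=(4+4a_2,\ 4a_2+8a_3,\ a_2+12a_3+16a_4,\\
&\qquad 6a_3+32a_4,\ a_3+24a_4,\ 8a_4,\ a_4).
\end{align*}
\end{rem}

\section{Intrinsic volumes of the closed complements}\label{sec:Cn}

For $|I|=m$, let $\psi_m(n):=\mu^{-n}\sum_y\P(Z_n(I,y)=2^m)$. Then $\psi_0(n)=1$, and $\psi_m(0)=0$ for $m\ge1$. In the notation of the proof of Lemma~\ref{lem:rec}, we have $Z_n(I,y)=2^m$ if and only if $Z_{n-1}(I',y')=2^j$ and $2^m$ further coins succeed. Hence
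\[
\psi_m(n)=\frac{p^{2^m-1}}{M^m}\sum_{j=0}^m\binom mj(M-1)^{m-j}\psi_j(n-1).
\]
This recursion does not involve $d$. It is triangular, and the numbers $p^{2^m-1}M^{-m}$ decrease strictly in $m$. Solving it as in Section~\ref{sec:Fn}, we obtain
\begin{equation}\label{eq:eta}
\eta_e(n):=\sum_{m=0}^e(-1)^{e-m+1}\binom em\psi_m(n)=\eta_e+O((p/M)^n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
Call a grid face in $M^nJ$ \emph{full} if all the cubes of $M^nJ$ containing it belong to $X_n$. The faces of $M^nC_n$ are exactly those that are not full.

The relative interior of each grid face lies in the relative interior of exactly one face $\Gamma$ of the cube $M^nJ$. There are $\binom du2^{d-u}$ faces $\Gamma$ of dimension $u$. The cubes of the construction that touch such a $\Gamma$ form a $u$-dimensional fractal percolation with the same $M$ and $p$. So the expected number of full faces of dimension $u-m$ belonging to $\Gamma$ is $\binom um(M^up)^n\psi_m(n)$. By \eqref{eq:faces}, $\E V_k(M^nC_n)$ therefore equals
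\[
\binom dkM^{nk}-\sum_{u=k}^d\binom du2^{d-u}(M^up)^n\sum_{m=0}^{u-k}(-1)^{u-m-k}\binom{u-m}k\binom um\psi_m(n).
\]
Dividing by $\mu^n$ and putting $i=u-k$ gives the exact formula
\[
r^{n(D-k)}\E V_k(C_n)=\binom dk\Big((M^ep)^{-n}+\sum_{i=0}^e\binom ei(2M^{-n})^{e-i}\,\eta_i(n)\Big).
\]
The theorem now follows from \eqref{eq:eta}.
\end{proof}

\section{Functionals of the components of $F_n$}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $K$ is finite, $\sum_A|A|\nu_p(A)=1$. Every shape occurs in $X_n$ with positive probability for large $n$, so $\nu_p(A)>0$ by \eqref{eq:dom}.

(1) We have $r^{nD}\E\Phi_f(F_n)=\sum_Af(A)\nu_{p,n}(A)$, and $\nu_{p,n}(A)\to\nu_p(A)$ by \eqref{eq:tv}. For integrable $f$, apply dominated convergence with the bound \eqref{eq:dom}. For nonintegrable $f\ge0$, apply Fatou's lemma.

(2) Let $\mu>1$. Denote by $N_h^\circ(A)$ the number of components $B$ of $X_h$ of shape $A$ with $\overline B\subset\{0,\dots,M^h-1\}^d$. As in \eqref{eq:palm},
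\[
\mu^{-h}\E N_h^\circ(A)=\frac{\P(K\text{ has shape }A,\ H\le h)}{|A|}\longrightarrow\nu_p(A)\qquad(h\to\infty).
\]
Fix $h$ and let $n\ge h$. Given $X_{n-h}$, the set $X_n$ is made up of $|X_{n-h}|$ independent copies of $X_h$. Let $\Sigma_n$ be the sum of the values of $N_h^\circ(A)$ on these copies. Then $N_n(A)\ge\Sigma_n$ and
\[
\E\big(\Sigma_n-|X_{n-h}|\,\E N_h^\circ(A)\big)^2\le M^{2dh}\mu^{n-h}.
\]
After multiplication by $\mu^{-2n}$ these bounds are summable in $n$. Hence $\mu^{-n}\Sigma_n\to W\mu^{-h}\E N_h^\circ(A)$ almost surely. Letting $h\to\infty$, we find that almost surely
\[
\liminf_{n\to\infty}\mu^{-n}N_n(A)\ge W\nu_p(A)\quad\text{for all }A\in\sA.
\]
On the other hand, $\sum_A|A|\mu^{-n}N_n(A)=\mu^{-n}|X_n|\to W=\sum_A|A|\,W\nu_p(A)$. Scheff\'e's argument, that is, $|x-y|=x-y+2(y-x)^+$ together with dominated convergence, now gives
\[
\sum_A|A|\,\big|\mu^{-n}N_n(A)-W\nu_p(A)\big|\to0\quad\text{almost surely.}
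\]
This proves the almost sure statement.

For fixed $A$, the nonnegative variables $\mu^{-n}N_n(A)$ converge almost surely, and their means converge to the mean of the limit. So they converge in $L^1$. By \eqref{eq:dom}, their $L^1$-distance from the limit is at most $(1+\kappa^{-1})\nu_p(A)$. Dominated convergence in $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
A shape $A$ has at most $3^d|A|$ faces, so $\beta_k(A)\le3^d|A|$. Some shape has $\beta_k>0$; for $k\ge1$, remove the centre from $\{0,1,2\}^{k+1}\times\{0\}^{d-k-1}$. In view of Theorem~\ref{thm:general} and the Euler--Poincar\'e formula, only the rate remains to be proved.

We adapt the renewal argument of \cite{KW1}. Let $F_n^j$ be the part of $F_n$ descending from the $j$-th cube of the first step. Let $T_n$ be the number of adjacent pairs of cubes of $F_n$ that lie in different parts. The natural map from the direct sum of the cellular chain complexes of the $F_n^j$ onto that of $F_n$ has a kernel of dimension at most $3^dT_n$. By the long exact sequence,
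\[
\Big|\beta_k(F_n)-\sum_j\beta_k(F_n^j)\Big|\le3^dT_n.
\]
Now $\sum_j\E\beta_k(F_n^j)=\mu\,\E\beta_k(F_{n-1})$. There are $O(M^{(d-1)n})$ possible pairs, and each survives with probability $p^{2n}$. So consecutive terms of the sequence $\mu^{-n}\E\beta_k(F_n)$ differ by $O((p/M)^n)$.
\end{proof}

From now on $d\ge2$. The next two propositions are proved in Section~\ref{sec:estimates}.

\begin{prop}\label{prop:exp}
If $p<p_c$, then $\P(|K|\ge t)\le Ce^{-ct}$ for all $t\ge1$.
\end{prop}

\begin{prop}\label{prop:plane}
If $d=2$ and $p_c\le p<1$, then $\nu_{p,n}(\diam A>3M^h)\le C\mu^{-h}$ for all $n\ge h\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Part (1) follows from Proposition~\ref{prop:exp}. Part (3) follows from Proposition~\ref{prop:plane} by letting $n\to\infty$, since $\mu^{-h}=(M^h)^{-D}$.

For (2), by (T2) there are $\delta,q\in(0,1]$ such that, with probability at least $q$, the set $F$ has a component of $\ell^\infty$-diameter at least $\delta$. On this event so does every $F_n$. Hence
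\begin{equation}\label{eq:large}
\nu_{p,n}(\diam A\ge\delta M^n)\ge q\mu^{-n}.
\end{equation}
Now use \eqref{eq:dom}, with the least $n$ such that $\delta M^n\ge t$.
\end{proof}

\begin{rem}\label{rem:theta}
Let $p<p_c$. A straight row of cubes across $J$ needs at most $2M^n$ successful coins. A crossing component has at least $M^n$ cubes. Therefore
\[
p^{2M^n}\le\theta_n\le\mu^n\nu_{p,n}(|A|\ge M^n)\le C\kappa^{-1}\mu^ne^{-cM^n}.
\]
\end{rem}

To continue $\nu_p$ to complex $p$ we follow Kesten's method for lattice percolation \cite{Kes}; see also \cite[Proposition~3.1]{HH}. The additional point here is that a component depends on coins of arbitrarily large height.

\begin{lem}\label{lem:holo}
Let $p_0\in(0,p_c)$. There is a disc $\mathbb D$ centred at $p_0$ on which all the functions $p\mapsto\nu_p(A)$ have holomorphic extensions $z\mapsto\nu_z(A)$, with
\[
\sum_{A\in\sA}|A|^R\sup_{z\in\mathbb D}|\nu_z(A)|<\infty\quad\text{for every }R>0.
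\]
\end{lem}

\begin{proof}
Let $B\ni0$ be a finite connected subset of $\Z^d$. Fix the digits $\xi=(\xi_i)$, and let $H_B$ be the least $h$ with $\overline B\subset Q_h$, which is almost surely finite. The event $\{K=B\}$ depends only on the coins of the blocks of height $h<H_B$ that meet $\overline B$.

To count these blocks, traverse $B$ by a walk with at most $2|B|$ sites. Cut it into at most $2|B|M^{-h}+1$ pieces of at most $M^h$ sites. Each piece, together with its adjacent sites, meets at most $3^d$ blocks of height $h$. Summing over $h<H_B$ shows that at most $L_B:=3^d(4|B|+H_B)$ coins are involved.

Consequently $\pi_B(p,\xi):=\P_p(K=B\mid\xi)$ is a sum of terms $p^i(1-p)^j$ with $i+j\le L_B$. Let $\delta\in(0,1)$, and let $\mathbb D$ have radius $\delta\min\{p_0,1-p_0\}$. For $z\in\mathbb D$ we have $|z|\le e^\delta p_0$ and $|1-z|\le e^\delta(1-p_0)$, so
\[
|\pi_B(z,\xi)|\le e^{\delta L_B}\pi_B(p_0,\xi).
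\]
Let $\nu_z(A)$ be $|A|^{-1}$ times the sum of $\E\,\pi_B(z,\xi)$ over all $B\ni0$ of shape $A$. The series in the lemma is then at most
\[
\E_{p_0}\Big[|K|^R\exp\big(\delta3^d(4|K|+H)\big)\Big].
\]
By Proposition~\ref{prop:exp} and \eqref{eq:H}, both $|K|$ and $H$ have exponential tails. By the Cauchy--Schwarz inequality, there is $\delta>0$ for which this expectation is finite for every $R$. The same domination shows that each $\nu_z(A)$ is holomorphic in $\mathbb D$.
\end{proof}

The singularity at $p_c$ is obtained from the classical principle of Hartogs and Lelong: the radius of convergence of a power series is semicontinuous, up to a polar set, in a holomorphic parameter. We need the following facts \cite[Theorem~3.4.3 and Sections~2.3, 3.2]{Ran}. Here the constant $-\infty$ counts as subharmonic.
\begin{itemize}
\item[(P1)] If $u_j$ are subharmonic on $\C$ and locally uniformly bounded above, then the upper semicontinuous regularization $u^*$ of $u:=\limsup_ju_j$ is subharmonic, and $u=u^*$ outside a Borel polar set.
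\item[(P2)] A subharmonic function on $\C$ that is bounded above is constant.
\item[(P3)] A countable union of Borel polar sets is polar.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
(1) Analyticity follows from Lemma~\ref{lem:holo}. If $f(A)=O(|A|)$, then by \eqref{eq:tv} the function $\oP_f$ is a locally uniform limit on $(0,1)$ of the rational functions $\sum_Af(A)\nu_{p,n}(A)$.

(2) We first show that the exponent $s=d$ gives a singularity. For each $n$, \eqref{eq:dom} yields $S_d(p)\ge\kappa(p)\sum_Ag(A)^d\nu_{p,n}(A)$, and the right side is continuous in $p$. Evaluating it at $p_c$ by means of \eqref{eq:large}, we get
\[
\liminf_{p\uparrow p_c}S_d(p)\ge\kappa(p_c)\,q\,(M^dp_c)^{-n}(\delta M^n)^d=\kappa(p_c)\,q\,\delta^d\,p_c^{-n}.
\]
As $n$ is arbitrary and $p_c<1$,
\begin{equation}\label{eq:blowup}
S_d(p)\to\infty\quad\text{as }p\uparrow p_c.
\end{equation}

Fix $p_0\in(0,p_c)$, and let $\rho$ be the radius of the disc $\mathbb D$ of Lemma~\ref{lem:holo}. Since $1\le g(A)=O(|A|)$, the series $\sum_Ag(A)^s\nu_z(A)$ converges absolutely and uniformly for $z\in\mathbb D$ and $s$ in any bounded set. Write it as $\sum_jc_j(s)(z-p_0)^j$. The $c_j$ are entire functions. By Cauchy's estimate, $\rho^j|c_j(s)|$ is bounded uniformly in $j$ and locally uniformly in $s$.

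The functions $u_j:=j^{-1}\log|c_j|$, $j\ge1$, therefore satisfy the hypothesis of (P1). Moreover, $u=\limsup_ju_j\le\log(1/\rho)$ on all of $\C$, because $\rho$ does not depend on $s$. By (P2), $u^*$ is constant.

The Taylor series of $S_s$ at $p_0$ has radius of convergence $R(s)=e^{-u(s)}$. We have $R(d)\le p_c-p_0$. Otherwise, by (1) and the identity theorem, $S_d$ would stay bounded as $p\uparrow p_c$, contrary to \eqref{eq:blowup}. By (P1) there is a Borel polar set $E(p_0)$ such that
\[
R(s)=e^{-u^*}\le e^{-u(d)}\le p_c-p_0\quad\text{for all }s\notin E(p_0).
\]
Let $E$ be the union of the sets $E(p_0)$ over all rational $p_0\in(0,p_c)$. It is polar by (P3). Suppose that $S_s$ continues holomorphically to the disc of radius $\varepsilon$ about $p_c$. Choose a rational $p_0\in(0,p_c)$ with $p_c-p_0<\varepsilon/2$. At this $p_0$ we have $R(s)>\varepsilon/2>p_c-p_0$, so $s\in E$.
\end{proof}

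\section{Proof of Propositions~\ref{prop:exp} and~\ref{prop:plane}}\label{sec:estimates}

Tile $\Z^d$ by the blocks $M^hz+\{0,\dots,M^h-1\}^d$. Let $Y_h$ be the configuration obtained by placing independent copies of $X_h$ in all of them. For a block $B$, let $\widehat B$ be the union of the $3^d$ blocks equal or adjacent to $B$.

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
We use a standard block argument; compare \cite{CCD,BC}. Call $B$ \emph{crossed} if the configuration in $\widehat B$ contains a path from $B$ to a site adjacent to the complement of $\widehat B$. Let $\alpha_h>0$ be the probability of this in $Y_h$.

We claim that $\alpha_h\to0$. Place independent fractal percolations in the $3^d$ unit cubes of $[-1,2]^d$. Then $\alpha_h$ is at most the probability that the union of their $h$-th steps contains a continuum joining $J$ to the boundary of $[-1,2]^d$. These events decrease in $h$. On their intersection, a Hausdorff limit of such continua lies in the union of the $3^d$ limit sets. This has probability zero by (T1), since a finite union of compact totally disconnected sets is totally disconnected \cite[Chapter~II]{HW}.

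Fix $h$ with $3^{2d}\alpha_h^{3^{-d}}\le1/2$, and condition on the digits of Section~\ref{sec:typical}. Let $Y^*\supset X^*$ be the set of sites whose blocks of height less than $h$ are all retained. Outside $Q_h$, it is distributed as a translate of $Y_h$. So the blocks $B$ of height $h$ with $Q_h\not\subset\widehat B$ are crossed in $Y^*$ with probability $\alpha_h$. These events are independent when the sets $\widehat B$ are disjoint.

Let $k\ge3^d$ and suppose that $|K|>kM^{hd}$. Then $K$ lies in no set $\widehat B$, so every block of height $h$ meeting $K$ is crossed. Hence there is a connected set of exactly $k$ crossed blocks containing $Q_h$. There are at most $3^{2dk}$ possible sets, because each is traversed by a walk of at most $2k$ steps starting at $Q_h$. Sorting blocks by their position modulo $3$, we find in each such set at least $3^{-d}k-1$ blocks for which the sets $\widehat B$ are disjoint and do not contain $Q_h$. Therefore
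\[
\P(|K|>kM^{hd})\le3^{2dk}\alpha_h^{3^{-d}k-1}\le\alpha_h^{-1}2^{-k}.\qedhere
\]
\end{proof}

In the plane, Meester \cite{Mee} showed that only finitely many components of $F$ cross $J$. We need a bound in expectation that is uniform in the construction step. It rests on an estimate of Russo--Seymour--Welsh type (compare \cite{CCD}), which we derive from (T3).

\begin{lem}\label{lem:rsw}
Let $d=2$ and $p_c\le p<1$. There is $\theta>0$ such that, for every $h$, the set $Y_h$ crosses a row of three blocks lengthwise with probability at least $\theta$.
\end{lem}

\begin{proof}
Almost surely $F$ contains no corner of $J$. On the event in (T3), choose a subarc whose endpoints lie on opposite sides of $J$ and whose parameter interval is as short as possible. It cannot meet both of the other two sides, for by minimality it would do so at its endpoints, and these would be corners. By symmetry and countable additivity, there is $L=M^j$, $j\ge1$, such that with positive probability $F$ crosses $J$ from left to right within $[0,1]\times[0,1-1/L)$.

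Place independent copies of $F$ in all unit squares of the plane. Say that a rectangle with integer corners is crossed if the copies inside it contain a continuum joining its short sides. The set $LF$ arises from such copies by deleting some of them. So each rectangle with sides $L$ and $L-1$ is crossed with positive probability.

Crossing events are increasing. By the Harris inequality \cite[Section~2.2]{Gri}, with positive probability all the rectangles
\[
[i,i+L]\times[0,L-1]\quad(0\le i\le2L),\qquad[i,i+L-1]\times[0,L]\quad(1\le i\le2L)
\]
are crossed. The $i$-th vertical crossing meets the horizontal crossings with indices $i-1$ and $i$. Together they cross $[0,3L]\times[0,L]$.

Now take three copies of $F$ side by side. Condition on the retention of all cubes in their first $j$ steps, and scale by $L$. This shows that they cross $[0,3]\times[0,1]$ with some probability $\theta>0$. So do their $h$-th construction steps.
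\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Let $R$ be a horizontal row of one, two or three blocks. Let $N_R$ be the number of components of $Y_h\cap R$ that join the top and the bottom of $R$. We first show that $\E N_R\le1/\theta$.

Suppose that $N_R\ge k$. By planar duality, between two consecutive such components there is a nearest-neighbour path of vacant sites from top to bottom. A nearest-neighbour path of vacant sites cannot cross a path of occupied sites. So we obtain $k-1$ vacant paths that lie in distinct nearest-neighbour components of $R\setminus Y_h$.

Each vacant site lies in a discarded square of the construction. This square is contained in $R$, is entirely vacant, and is nearest-neighbour connected. The $k-1$ paths are therefore witnessed by disjoint sets of coins. By Lemma~\ref{lem:rsw}, a vacant path from top to bottom exists with probability at most $1-\theta$. The van den Berg--Kesten inequality \cite[Section~2.3]{Gri}, applied to decreasing events, gives $\P(N_R\ge k)\le(1-\theta)^{k-1}$. Hence $\E N_R\le1/\theta$.

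Given $X_{n-h}$, the set $X_n$ is distributed as $Y_h$ with all blocks emptied except the $|X_{n-h}|$ surviving ones. A component of $X_n$ of diameter greater than $3M^h$ meets a surviving block $B$ and leaves $\widehat B$. It therefore crosses, in the short direction, one of the four rows of three blocks that cover $\widehat B\setminus B$. Distinct components of $X_n$ give distinct crossing components in that row. The surviving blocks of a row form at most two subrows. So, given $X_{n-h}$, the expected number of components in question is at most $8\theta^{-1}|X_{n-h}|$. Taking expectations and dividing by $\mu^n$ gives the bound $8\theta^{-1}\mu^{-h}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} E.~I. Broman and F.~Camia, Universal behavior of connectivity properties in fractal percolation models, \emph{Electron. J. Probab.} 15 (2010), 1394--1414.

\bibitem{CCD} J.~T. Chayes, L.~Chayes and R.~Durrett, Connectivity properties of Mandelbrot's percolation process, \emph{Probab. Theory Related Fields} 77 (1988), 307--324.

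\bibitem{Gri} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{HH} J.~Hermon and T.~Hutchcroft, Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution, arXiv:1904.10448.

\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Kes} H.~Kesten, Analyticity properties and power law estimates of functions in percolation theory, \emph{J. Statist. Phys.} 25 (1981), 717--756.

\bibitem{KW1} M.~A. Klatt and S.~Winter, Geometric functionals of fractal percolation, \emph{Adv. Appl. Probab.} 52 (2020), 1085--1126; arXiv:1812.06305. Numbering refers to the arXiv version.

\bibitem{KW2} M.~A. Klatt and S.~Winter, Almost sure convergence and second moments of geometric functionals of fractal percolation, arXiv:2204.05878.

\bibitem{KT} I.~Kolossv\'ary and S.~Troscheit, Recent progress on fractal percolation, arXiv:2508.08150.

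\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes, \emph{Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{Mee} R.~W.~J. Meester, Connectivity in fractal percolation, \emph{J. Theoret. Probab.} 5 (1992), 775--789.

\bibitem{NMW} R.~A. Neher, K.~Mecke and H.~Wagner, Topological estimation of percolation thresholds, \emph{J. Stat. Mech.} (2008), P01011.

\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{SE} M.~F. Sykes and J.~W. Essam, Exact critical percolation probabilities for site and bond problems in two dimensions, \emph{J. Math. Phys.} 5 (1964), 1117--1127.

\end{thebibliography}

\end{document}
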